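\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title[Time periodic solutions to the Vlasov--Poisson--Landau system]
{Time periodic solutions to the Vlasov--Poisson--Landau system with the Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov--Poisson--Landau system in $\R^3$ with time periodic external forces which need not be gradients. We show that small localized forces generate a unique time periodic solution near the Maxwellian, and that this solution is nonnegative. For the Coulomb interaction the collisional dissipation degenerates at large velocities and cannot absorb the force term. The time decay which compensates for this in the Cauchy problem is not available. We use a successive approximation with frozen fields, and we recover the missing dissipation from the free transport by a weight of Morawetz type.
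\end{abstract}
\maketitle

\section{Introduction}\label{s1}
We study the two-species Vlasov--Poisson--Landau system driven by time periodic external forces:
\begin{equation}\label{VPL}
\begin{cases}
\partial_tF_\pm+v\cdot\nabla_xF_\pm+(E_\pm\mp\nabla_x\phi)\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\\
-\Delta_x\phi=\displaystyle\int_{\R^3}(F_+-F_-)\,dv,\\
F_\pm\to\mu,\quad \nabla_x\phi\to0\qquad\text{as }|x|\to\infty,
\end{cases}
\end{equation}
for $t\in\R$ and $x,v\in\R^3$. The unknowns are the densities $F_\pm(t,x,v)$ of the two species and the electric potential $\phi(t,x)$, and $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ is the Maxwellian. The given forces $E_\pm(t,x)\in\R^3$ have period $T>0$ in $t$. For instance, $E_+=-E_-$ describes an applied alternating electric field. The Landau operator with the Coulomb interaction is
\begin{gather*}
Q(G,F)=\nabla_v\cdot\int_{\R^3}\Phi(v-v')\big\{G(v')\nabla F(v)-F(v)\nabla G(v')\big\}\,dv',\\
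\Phi(u)=\frac1{|u|}\Big(I-\frac{u\otimes u}{|u|^2}\Big).
\end{gather*}
Our purpose is to construct a $T$-time periodic solution of (\ref{VPL}) for all small localized forces, with no symmetry or potential structure.

We first review the Cauchy problem with $E_\pm=0$. Guo \cite{Guo02} constructed global solutions of the Landau equation near $\mu$ on the torus. In \cite{Guo12} he treated the coupling with the Poisson equation, using that the self-consistent force is a gradient and that it decays in time. The whole space case was studied by Duan-Yang-Zhao \cite{DYZ}, Wang \cite{Wang} and Strain-Zhu \cite{SZ}. These arguments also rely on the time decay of the field.

Time periodic kinetic problems in the whole space have been studied mainly for the Boltzmann equation. Ukai \cite{Ukai} considered a periodic source term. Duan-Ukai-Yang-Zhao \cite{DUYZ} considered a periodic force in dimensions $n\geqslant5$. The three-dimensional problem with a force was solved only recently by Duan-Ni \cite{DN}, and Duan-Ni-Yang \cite{DNY} treated the Vlasov--Poisson--Boltzmann system. Lei-Liu-Zhang-Zhao \cite{LLZZ} passed from hard to soft potentials, for a prescribed source term. To our knowledge, the problem with a general force has remained open for the Landau operator with the Coulomb interaction, even without the Poisson coupling and even for time independent forces.

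We solve this problem for the full system (\ref{VPL}). Let $\T=\R/T\mathbb{Z}$ and $\Omega=\T\times\R^3$. For an integer $N$, we measure $E=(E_+,E_-)$ by
\[
\|E\|_{\cE}:=\sum_{k\in\mathbb{Z}^3}\|E\|_{H^N(\T\times(k+(0,1)^3))}.
\]
The solution space $X_\ell$ is defined in Section \ref{s2}. Its elements are sums of a steady fluid part in $\dot B^{1/2}_{2,\infty}(\R^3)$ and a remainder with $N$ square integrable derivatives in $(t,x)$ and velocity weights of order $\ell$.

\begin{thm}\label{t1}
Let $T>0$, let $N\geqslant6$ be an integer and let $\ell\geqslant2N+4$. There are positive constants $\delta$, $K$ and $C$, depending only on $T$, $N$ and $\ell$, with the following property. If the $T$-time periodic forces satisfy
\[
\|E\|_{\cE}\leqslant\delta,
\]
then (\ref{VPL}) has exactly one $T$-time periodic solution $F_\pm=\mu+\sm f_\pm$ with
\begin{equation}\label{class}
f=(f_+,f_-)\in X_\ell,\qquad\|f\|_{X_\ell}\leqslant K.
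\end{equation}
This solution satisfies $F_\pm\geqslant0$, $\|f\|_{X_\ell}\leqslant C\|E\|_{\cE}$ and
\begin{equation}\label{decay}
\lim_{|x|\to\infty}\ \sup_{t\in\R}\Big(\|f(t,x,\cdot)\|_{L^2(\R^3_v)}+|\nabla_x\phi(t,x)|\Big)=0.
\end{equation}
\end{thm}

\begin{rem}\

\begin{itemize}
\item[(1)] We have $\|E\|_{\cE}\leqslant C_s\|\langle x\rangle^sE\|_{H^N(\Omega)}$ for $s>3/2$. No condition is imposed on the curl, the time average or the spatial integral of $E_\pm$.
\item[(2)] If $E$ does not depend on $t$, uniqueness shows that the solution is stationary. Thus we also obtain steady states for forces which are not gradients.
\item[(3)] If $E_+=E_-$, uniqueness gives $F_+=F_-$ and $\phi=0$. Then $F=F_++F_-$ is a time periodic solution of the Landau equation
\[
\partial_tF+v\cdot\nabla_xF+E_+\cdot\nabla_vF=Q(F,F).
\]
\item[(4)] Our forces are more localized than those in \cite{DN}, where $E(t)\in\dot B^{-3/2}_{2,\infty}\cap\dot H^N$. We do not study the stability of the periodic solution.
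\end{itemize}
\end{rem}

Let us describe the difficulty. Put $G_\pm=E_\pm\mp\nabla_x\phi$. In the energy estimate for $f$, the force and the collisions contribute, respectively,
\[
\iint(G_\pm\cdot v)f_\pm^2\,dxdv\qquad\text{and}\qquad\iint\jv^{-1}f_\pm^2\,dxdv
\]
at large velocities. Two powers of $\jv$ are missing, whatever the size of $G_\pm$, and polynomial velocity weights do not close this gap. The gap reflects the runaway phenomenon \cite{Dreicer}: Coulomb friction cannot hold back a fast particle in a persistent field. Consequently, a contraction argument which regards the force term as a source loses two moments at each step.

Fujii \cite{Fujii} met an analogous loss, of derivatives, in the time periodic problem for the supercritical quasi-geostrophic equation. He froze the drift and estimated the resulting linear equations by the energy method. Following Geissert-Hieber-Nguyen \cite{GHN}, he selected the initial data through the series $\sum_ke^{-kTA}$ of the free semigroup, at the price of extra decay at low frequencies. He then proved boundedness in a strong norm and convergence in a weaker one. We adapt this scheme, with velocity moments in the place of derivatives. The series gives periodic solutions of the force-free linear problem. From these we pass to the problem with a frozen field, and we iterate on the field.

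The scheme needs an energy estimate without loss for the frozen problem, and this is the main new point. Although collisions are weak for fast particles, such particles quickly leave the region where the force acts. We express this by the weight $e^{-q}$, where
\[
q(x,v)=\frac{v}{\jv}\cdot\int_{\R^3}\frac{x-y}{\langle x-y\rangle}\,\nu(y)\,dy,\qquad\nu\geqslant0,\quad\nu\in L^1(\R^3).
\]
The function $q$ is bounded and hardly affects the collision terms. On the other hand, $v\cdot\nabla_xq$ is of size $\jv$ where $\nu$ is located. We choose $\nu$ to dominate both $|E|$ and $|\partial_t\phi|^2$, and then no time decay is needed. For this choice we have to show that $\partial_t\phi$ itself, and not only its gradient, is square integrable.

Several tools are borrowed. Multipliers like $q$ occur in the moment lemma of Lions-Perthame \cite{LP}. Their use in an exponent recalls the ghost weight of Alinhac \cite{Alinhac}, and the averaging over centers recalls the interaction Morawetz estimate \cite{CKSTT}. The factor $e^{\pm\phi}$ and the velocity weights which decrease with the order of differentiation are due to Guo \cite{Guo12}. The splitting into the time average and the oscillating part follows Kyed \cite{Kyed}. The weak-type spaces for the fluid part follow \cite{Yamazaki,Deguchi,DN}.

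Section \ref{s2} contains the function spaces and the linear and bilinear estimates, and Section \ref{s3} contains the proof of Theorem \ref{t1}. The letters $c$ and $C$ stand for positive constants which may depend on $T$, $N$ and $\ell$. We write $A\lesssim B$ for $A\leqslant CB$, and $\jv=(1+|v|^2)^{1/2}$.

\section{Preliminaries}\label{s2}
We denote the inner product of $L^2(\R^3_v)$, and the duality which extends it, by $\langle\cdot,\cdot\rangle$, and its norm by $|\cdot|_2$. The same notation is used for pairs $f=(f_+,f_-)$. Put $D^\pm=\nabla_v\pm v/2$. For scalar functions, let $B(g,h)=\mu^{-1/2}Q(\sm g,\sm h)$. Since $\Phi(u)u=0$, we have
\begin{equation}\label{B}
\begin{gathered}
\langle B(g,h),k\rangle=-\int_{\R^3}\big(a[g]D^+h-b[g]h\big)\cdot D^+k\,dv,\\
a[g]=\Phi*(\sm g),\qquad b[g]=\Phi*(\sm D^+g).
\end{gathered}
\end{equation}
For pairs, we define
\begin{gather*}
(Lf)_\pm=-2B(\sm,f_\pm)-B(f_++f_-,\sm),\qquad\Gamma(g,h)_\pm=B(g_++g_-,h_\pm),\\
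\e=(\sm,-\sm),\qquad\phi[f]=(-\Delta_x)^{-1}\langle f,\e\rangle,\\
\cL f=\partial_tf+v\cdot\nabla_x\big(f+\phi[f]\e\big)+Lf,\\
(\cK[E,\psi]f)_\pm=(E_\pm\mp\nabla_x\psi)\cdot D^-f_\pm,\qquad S[E]_\pm=E_\pm\cdot v\sm.
\end{gather*}
Then the first two equations of (\ref{VPL}), for $F_\pm=\mu+\sm f_\pm$, become
\begin{equation}\label{P}
\cL f+\cK[E,\phi[f]]f=\Gamma(f,f)+S[E].
\end{equation}
Equations are understood in the sense of distributions, with $B$ given by (\ref{B}).

Let $\sigma=\Phi*\mu$ and $|\eta|_v^2=\sigma(v)\eta\cdot\eta$ for $\eta\in\R^3$. Let $V$ be the Hilbert space of functions, or pairs, with the norm
\[
|h|_V^2=\int_{\R^3}\big(|\nabla_vh|_v^2+\jv^{-1}|h|^2\big)\,dv,
\]
and let $V'$ be its dual. Put
\[
\cN=\operatorname{span}\{\sm,v_1\sm,v_2\sm,v_3\sm,|v|^2\sm\},\qquad\cN_0=\{(k,k)\,;\,k\in\cN\}.
\]
The $L^2$-orthogonal projections onto these spaces are denoted by $P$ and $P_0$. They extend to $V$ and $V'$. With
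\[
L_0k=-2B(\sm,k)-2B(k,\sm),\qquad L_1k=-2B(\sm,k),
\]
we have $L(k,k)=(L_0k,L_0k)$ and $L(k,-k)=(L_1k,-L_1k)$. We use the following known facts.

\begin{lemm}[\cite{DL,Guo02,Guo12}]\label{l1}
The quantity $|\eta|_v^2$ is comparable to $\jv^{-3}(|\eta|^2+|v\times\eta|^2)$. The operators $L_0$ and $L_1$ are symmetric, they vanish on $\cN$ and on $\R\sm$ respectively, and for some $\lambda>0$
\[
\langle L_0k,k\rangle\geqslant\lambda|k-Pk|_V^2,\qquad
\langle L_1k,k\rangle\geqslant\lambda\big|k-\langle k,\sm\rangle\sm\big|_V^2.
\]
Moreover, $\langle B(g,h),\sm\rangle=0$ and $PB(k,k)=0$.
\end{lemm}

In particular,
\begin{equation}\label{sig}
\jv^{-3/2}|\eta|\lesssim|\eta|_v\lesssim\jv^{-1/2}|\eta|,\qquad|v|_v\lesssim\jv^{-1/2}.
\end{equation}
We call a positive function $W\in C^1(\R^3_v)$ \emph{admissible} if, for some $\kappa\geqslant1$,
\[
|\nabla_vW|\leqslant\kappa\jv^{-1}W,\qquad\kappa^{-1}\leqslant W(0)\leqslant\kappa.
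\]
Such a weight and its inverse grow at most polynomially. Constants below may depend on $\kappa$, and all our weights will have $\kappa\leqslant C$. By (\ref{sig}),
\begin{equation}\label{equiv}
|Wh|_V^2\quad\text{is comparable to}\quad\int_{\R^3}W^2\big(|\nabla_vh|_v^2+\jv^{-1}|h|^2\big)\,dv.
\end{equation}
Hence, if $W\lesssim\widetilde W$ are admissible, then $|Wh|_V\lesssim|\widetilde Wh|_V$ and, by duality, $|Wg|_{V'}\lesssim|\widetilde Wg|_{V'}$.

\begin{lemm}\label{l2}
Let $W$ be admissible. There is $R_0=R_0(\kappa)$ such that
\begin{gather}
|WB(g,h)|_{V'}\lesssim|g|_V|Wh|_V,\label{c1}\\
|WD^-h|_{V'}\lesssim|\jv^2Wh|_V,\label{c2}\\
\langle L_1h,W^2h\rangle\geqslant c|Wh|_V^2-C\|h\|_{L^2(|v|\leqslant R_0)}^2.\label{c3}
\end{gather}
If $W=(W_+,W_-)$ is a pair of admissible weights acting componentwise, then
\begin{equation}\label{c4}
\langle Lh,W^2h\rangle\geqslant c|Wh|_V^2-C|h|_V^2.
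\end{equation}
\end{lemm}
\begin{proof}
We have $\Phi(v-v')\eta\cdot\eta=|(v-v')\times\eta|^2/|v-v'|^3$. If $|v|\geqslant1$ and $|v'|\leqslant|v|/2$, this is at most $C\langle v'\rangle^2|\eta|_v^2$. Otherwise we bound it by $|\eta|^2/|v-v'|$ and use $\mu^{1/4}(v')\lesssim\jv^{-6}$. Since $|v-v'|^{-2}$ is locally integrable, we get
\[
\int(\Phi(v-v')\eta\cdot\eta)^2\mu^{1/2}(v')\,dv'\lesssim|\eta|_v^4.
\]
Therefore, for any function $u$,
\[
\int(\Phi(v-v')\eta\cdot\eta)\sm(v')|u(v')|\,dv'\lesssim|\mu^{1/4}u|_2|\eta|_v^2.
\]
We apply this with $u=g$ and $u=|D^+g|$. The Cauchy--Schwarz inequality for the nonnegative matrix $\Phi$ and (\ref{sig}) yield
\[
|a[g]\eta\cdot\eta'|\lesssim|g|_V|\eta|_v|\eta'|_v,\qquad|b[g]\cdot\eta|\lesssim|g|_V\jv^{-1/2}|\eta|_v.
\]
We also have
\[
|D^+h|_v\lesssim|\nabla h|_v+\jv^{-1/2}|h|,\qquad|D^+(Wk)|_v\lesssim W\big(|\nabla k|_v+\jv^{-1/2}|k|\big).
\]
Thus (\ref{c1}) follows from (\ref{B}) and (\ref{equiv}). The estimate (\ref{c2}) follows from $|g|_{V'}\leqslant|\jv^{1/2}g|_2$ and (\ref{sig}).

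For $k=Wh$, formula (\ref{B}) and Lemma \ref{l1} give
\[
\langle L_1h,W^2h\rangle=\langle L_1k,k\rangle-2\int|\nabla W|_v^2h^2\,dv\geqslant\frac\lambda2|k|_V^2-C\int\jv^{-3}k^2\,dv.
\]
The part $|v|>R_0$ of the last integral is absorbed if $R_0$ is large, which proves (\ref{c3}). Finally, (\ref{c1}) gives
\[
|\langle B(h_++h_-,\sm),W_\pm^2h_\pm\rangle|\lesssim|h|_V|Wh|_V,
\]
and (\ref{c4}) follows.
\end{proof}

We now define the function spaces. We write $\partial^\alpha$, $\alpha\in(\mathbb{N}\cup\{0\})^4$, for derivatives in $(t,x)$, and $\bar g$ for the average of $g$ over $\T$. The Fourier variables dual to $(t,x)$ are $\tau\in\frac{2\pi}{T}\mathbb{Z}$ and $\xi\in\R^3$. For functions with values in a Hilbert space $H$, we put
\[
\|u\|_{\dot B^s_{2,\infty}(H)}=\sup_{j\in\mathbb{Z}}2^{sj}\|\widehat u\|_{L^2(\mathcal{A}_j;H)},\qquad\mathcal{A}_j=\{2^{j-1}<|\xi|\leqslant2^j\}.
\]
We also put
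\begin{align*}
\|h\|_\ell&=\sum_{|\alpha|\leqslant N}\|\jv^{\ell-2|\alpha|}\partial^\alpha h\|_{L^2(\Omega;V)},\\
\|g\|_{\ell,*}&=\sum_{|\alpha|\leqslant N}\|\jv^{\ell-2|\alpha|}\partial^\alpha g\|_{L^2(\Omega;V')},\\
\|\psi\|_Y&=\|\psi\|_{H^2(\T;L^2(\R^3))}+\|\nabla_x\psi\|_{H^N(\Omega)}.
\end{align*}
The space $X$ consists of the pairs $f=m+h$ such that
\begin{itemize}
\item $m=m(x)$ takes values in $\cN_0$, and $\widehat m$ is integrable and supported in $\{|\xi|\leqslant1\}$;
\item the Fourier transform of $P_0\bar h$ vanishes on $\{|\xi|\leqslant1\}$;
\item $\|f\|_X:=\|m\|_{\dot B^{1/2}_{2,\infty}(V)}+\|h\|_{H^N(\Omega;V)}+\|\phi[f]\|_Y<\infty$.
\end{itemize}
The decomposition is unique, and $m_+=m_-$, $\phi[m]=0$ and $Lm=0$. The space $Z$ consists of the pairs $g$ with $\langle g_\pm,\sm\rangle=0$ for which
\begin{align*}
\|g\|_Z:={}&\|g\|_{H^N(\Omega;V')}+\|\bar g\|_{\dot B^{-1/2}_{2,\infty}(V')}\\
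&+\|g_+-g_-\|_{H^1(\T;\dot H^{-1}(\R^3;V'))}+\|P_0\bar g\|_{L^1(\R^3;V)}
\end{align*}
is finite. For $\ell\geqslant2N$, the Banach spaces $X_\ell$ and $Z_\ell$ are defined by
\[
\|f\|_{X_\ell}=\|f\|_X+\|h\|_\ell,\qquad\|g\|_{Z_\ell}=\|g\|_Z+\|g\|_{\ell,*}.
\]
For a function $u$ on $\Omega$, let $u^*(x)=\sup\{|u(t,y)|\,;\,t\in\T,\ |y-x|\leqslant1\}$.

\begin{lemm}\label{l3}\

\begin{itemize}
\item[(1)] If $m$ is as above, then for every fixed multi-index $\beta$,
\[
\|m\|_{L^{3,\infty}}+\|\partial_x^\beta m\|_{L^4\cap L^\infty}+\|\partial_x^\beta\nabla_x m\|_{L^2}\lesssim\|m\|_{\dot B^{1/2}_{2,\infty}}.
\]
\item[(2)] We have $\|u\|_{\dot B^{-1/2}_{2,\infty}(H)}\lesssim\|u\|_{L^{3/2,\infty}(\R^3;H)}$. If $|u(x)|_H\leqslant u_1(x)u_2(x)$, then
\[
\|u\|_{\dot H^{-1}(\R^3;H)}\lesssim\|u_1\|_{L^{3,\infty}}\|u_2\|_{L^2}.
\]
\item[(3)] We have
\begin{gather*}
\|E\|_{H^N(\Omega)}+\|E\|_{H^1(\T;L^1)}+\|E^*\|_{L^1}\lesssim\|E\|_{\cE},\\
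\|\psi\|_{W^{1,\infty}(\Omega)}+\|(\partial_t\psi)^*\|_{L^2}\lesssim\|\psi\|_Y.
\end{gather*}
\end{itemize}
\end{lemm}
\begin{proof}
(1) Let $\|m\|_{\dot B^{1/2}_{2,\infty}}=1$. The part of $m$ with $|\xi|\leqslant2^j$ has a Fourier transform of $L^1$-norm $O(2^j)$, and the remaining part has $L^2$-norm $O(2^{-j/2})$. Hence the set $\{|m|_V>C2^j\}$ has measure $O(2^{-3j})$. The other bounds follow from the support of $\widehat m$ and interpolation.

(2) If $\widehat k$ is supported in $\mathcal{A}_j$, then $\|k\|_{L^{3,1}}\lesssim\|k\|_{L^2}^{2/3}\|k\|_{L^\infty}^{1/3}\lesssim2^{j/2}\|k\|_{L^2}$. For general $k$, we have $\|u_1k\|_{L^2}\lesssim\|u_1\|_{L^{3,\infty}}\|k\|_{L^{6,2}}\lesssim\|u_1\|_{L^{3,\infty}}\|\nabla k\|_{L^2}$. Both claims follow by duality.

(3) Apply the embedding $H^1(\T;H^2)\subset L^\infty$ on cubes of unit size, and sum over the cubes.
\end{proof}

We shall also need the force term with a velocity cutoff. Fix $\chi_1\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near the origin. Below, $\chi$ denotes either the constant $1$ or $\chi_n(v)=\chi_1(v/n)$ with $n\geqslant1$, so that $|\nabla\chi|\lesssim\jv^{-1}$. We put
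\[
\cK_\chi f=\cK[E,\psi](\chi f),\qquad G_\pm=E_\pm\mp\nabla_x\psi.
\]

\begin{lemm}\label{l4}
Let $\ell\geqslant2N+2$, let $f=m+h$ and $\tilde f=\tilde m+\tilde h$ belong to $X_\ell$, and let $\|E\|_{\cE}+\|\psi\|_Y\leqslant\delta$. Then, uniformly in $\chi$,
\begin{gather}
\|S[E]\|_{Z_\ell}\lesssim\|E\|_{\cE},\qquad\|\Gamma(f,\tilde f)+\Gamma(\tilde f,f)\|_{Z_\ell}\lesssim\|f\|_{X_\ell}\|\tilde f\|_{X_\ell},\label{n1}\\
\|\cK_\chi f\|_{Z_{\ell-2}}\lesssim\delta\|f\|_{X_\ell},\qquad\|\cK_\chi m\|_{\ell,*}\lesssim\delta\|f\|_X,\label{n2}\\
\sum_{|\alpha|\leqslant N}\|\jv^{\ell-2|\alpha|}(\partial^\alpha\cK_\chi h-\cK_\chi\partial^\alpha h)\|_{L^2(\Omega;V')}\lesssim\delta\|h\|_\ell.\label{n3}
\end{gather}
If $\chi$ has compact support, then $\cK_\chi$ is bounded from $X_\ell$ to $Z_\ell$.
\end{lemm}
\begin{proof}
Let $\beta+\gamma=\alpha$ and $|\alpha|\leqslant N$. Let $\theta=0$, or let $\theta=1$ and $\beta\neq0$. We claim that
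\begin{equation}\label{leib}
\big\||\partial^\beta u|_H\,|\jv^{\ell-2|\alpha|+2\theta}\partial^\gamma h|_V\big\|_{L^2(\Omega)}\lesssim\|u\|_{H^N(\Omega;H)}\|h\|_\ell.
\end{equation}
If $|\beta|\leqslant3$, we estimate the first factor by $H^3(\Omega)\subset L^\infty(\Omega)$, using $N\geqslant6$. If $|\beta|\geqslant4$, we apply this embedding to the second factor. This involves derivatives of $h$ of order at most $|\alpha|-1$, which carry the required weight. So (\ref{leib}) holds.

The Leibniz rule, (\ref{c1}), (\ref{c2}), (\ref{leib}) and Lemma \ref{l3} give (\ref{n3}) and all the asserted bounds for the norms $\|\cdot\|_{\ell,*}$ and $\|\cdot\|_{\ell-2,*}$. Here we use $\theta=1$ only for (\ref{n3}). We estimate $m$, $\tilde m$ and their derivatives in $L^\infty$, except in $\Gamma(m,\tilde m)$, where we use $L^4$. Velocity weights are harmless on the finite-dimensional space $\cN_0$. If $\chi$ has compact support, the factor $\jv^2$ from (\ref{c2}) can be dropped at the cost of a constant depending on $\chi$.

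It remains to check the other conditions in the definition of $Z$. The moments against $\sm$ vanish in all cases, by Lemma \ref{l1} and $D^+\sm=0$. The bound for $S[E]$ follows from Lemma \ref{l3} (3) and $L^1\cap L^2\subset\dot H^{-1}$. Next, Lemma \ref{l3} (1) and the Sobolev embedding give
\[
\sup_{t}\big(\|\jv^2f(t)\|_{L^{3,\infty}(\R^3;V)}+\|\jv^2\partial_tf(t)\|_{L^{3,\infty}(\R^3;V)}\big)\lesssim\|f\|_{X_\ell},
\]
and the same holds for $m$ and $h$ separately. Since $h$, $\tilde h$ and $G_\pm$ belong to $H^1(\T;L^2_x)$, Lemma \ref{l3} (2) bounds
\[
\cK_\chi f\qquad\text{and}\qquad\Gamma(f,\tilde f)-\Gamma(m,\tilde m)
\]
in $H^1(\T;\dot H^{-1}(\R^3;V'))$. Their time averages are then bounded in $\dot H^{-1}\cap L^2\subset\dot B^{-1/2}_{2,\infty}$. The term $\Gamma(m,\tilde m)$ has two equal components, and it is bounded in $L^{3/2,\infty}\subset\dot B^{-1/2}_{2,\infty}$.

Finally, $P_0(\Gamma(f,\tilde f)+\Gamma(\tilde f,f))=0$ by Lemma \ref{l1} and polarization. For $p\sm\in\cN$, the identity $m_+=m_-$ gives
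\begin{align*}
\langle\cK_\chi f,(p\sm,p\sm)\rangle={}&-\sum_\pm E_\pm\cdot\langle\chi f_\pm,\sm\nabla p\rangle\\
&+\nabla_x\psi\cdot\langle\chi(h_+-h_-),\sm\nabla p\rangle.
\end{align*}
The first term is estimated in $L^1(\Omega)$ by $L^1\times L^\infty$, and the second by $L^2\times L^2$.
\end{proof}

The next two lemmas concern the periodic problem without a force. We begin with a single Fourier mode.

\begin{lemm}\label{l5}
Let $\xi\neq0$, $\operatorname{Re}z\geqslant0$ and $\omega=|z|+|\xi|$. Let $f\in V$ and $g\in V'$ be complex valued pairs with $\langle g_\pm,\sm\rangle=0$ and
\[
zf+i(v\cdot\xi)(f+\phi\e)+Lf=g,\qquad\phi=|\xi|^{-2}\langle f,\e\rangle.
\]
Then
\begin{gather}
|f-P_0f|_V+\min\{1,\omega\}|P_0f|_V\lesssim|g|_{V'}+\omega^{-1}|P_0g|_V,\label{m1}\\
(1+\omega)|\xi||\phi|\lesssim|g_+-g_-|_{V'}.\label{m2}
\end{gather}
\end{lemm}
\begin{proof}
The functions $s=(f_++f_-)/2$ and $d=(f_+-f_-)/2$ satisfy
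\[
(z+iv\cdot\xi+L_0)s=g_s,\qquad(z+L_1)d+i(v\cdot\xi)(d+\phi\sm)=g_d,
\]
where $g_s=(g_++g_-)/2$ and $g_d=(g_+-g_-)/2$.

Put $r=|s-Ps|_V$ and $\gamma=|g_s|_{V'}$. We test the first equation with $\chi_n^2s$, take the real part and let $n\to\infty$. The transport term drops out and the term with $z$ is nonnegative. Hence
\begin{equation}\label{en-s}
r^2\lesssim\gamma r+|Pg_s|_V|Ps|_V.
\end{equation}
For a fixed polynomial $p$, testing with $p\sm$ gives
\begin{equation}\label{mom}
z\langle s,p\sm\rangle+i\langle(v\cdot\xi)Ps,p\sm\rangle=O(\langle\xi\rangle r+\gamma).
\end{equation}
We claim that
\begin{equation}\label{mac}
\omega|Ps|_V\lesssim\langle\xi\rangle r+\gamma.
\end{equation}
Taking $p\sm\in\cN$ in (\ref{mom}), we get $|z||Ps|_V\lesssim|\xi||Ps|_V+\langle\xi\rangle r+\gamma$. This proves (\ref{mac}) if $|z|\geqslant C_*|\xi|$ with a large absolute constant $C_*$.

Let $|z|\leqslant C_*|\xi|$, and write $Ps=(a_0+a_1\cdot v+a_2(|v|^2-3))\sm$. For $p=v_j(|v|^2-5)$ and $p=v_jv_k-\delta_{jk}|v|^2/3$, the function $p\sm$ is orthogonal to $\cN$. So the first term of (\ref{mom}) is $O(|\xi|r)$, while the second equals, respectively,
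\[
10i\xi_ja_2\qquad\text{and}\qquad i\Big(\xi_ja_{1,k}+\xi_ka_{1,j}-\frac23\delta_{jk}\,\xi\cdot a_1\Big).
\]
The last matrix has Frobenius norm at least $|\xi||a_1|$. Thus $|\xi|(|a_1|+|a_2|)\lesssim\langle\xi\rangle r+\gamma$. For $p=v_j$, the left side of (\ref{mom}) is $za_{1,j}+i\xi_j(a_0+2a_2)$, which gives the same bound for $|\xi||a_0|$. This proves (\ref{mac}).

Since $\langle\xi\rangle\leqslant1+\omega$ and $|Pg_s|_V\lesssim\gamma$, (\ref{en-s}) and (\ref{mac}) imply
\begin{equation}\label{s-est}
r+\min\{1,\omega\}|Ps|_V\lesssim\gamma+\omega^{-1}|Pg_s|_V.
\end{equation}

For the second equation, put $\rho=\langle d,\sm\rangle=|\xi|^2\phi/2$ and $r_1=|d-\rho\sm|_V$. We test with $\chi_n^2(d+\phi\sm)$ and argue as before. The product of $\rho$ with the complex conjugate of $\phi$ is nonnegative, and $\langle g_d,\sm\rangle=0$. Therefore $r_1\lesssim|g_d|_{V'}$. The current $J_d=\langle d,v\sm\rangle$ is $O(r_1)$. Testing with $\sm$ and $v\sm$ gives
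\[
z\rho+i\xi\cdot J_d=0,\qquad zJ_d+i\xi\Big(1+\frac{|\xi|^2}2\Big)\phi=O(\langle\xi\rangle r_1+|g_d|_{V'}).
\]
The first relation yields $|z||\xi||\phi|\lesssim r_1$. If $|z|\leqslant\langle\xi\rangle$, the second yields $\langle\xi\rangle|\xi||\phi|\lesssim r_1+|g_d|_{V'}$. These bounds prove (\ref{m2}). In particular $|d|_V\lesssim|g_d|_{V'}$, which together with (\ref{s-est}) proves (\ref{m1}).
\end{proof}

\begin{lemm}\label{l6}
For each $g\in Z$ there is a unique $f\in X$ with $\cL f=g$, and $\|f\|_X\lesssim\|g\|_Z$.
\end{lemm}
\begin{proof}
Uniqueness follows from Lemma \ref{l5}. For existence, fix $j\in\mathbb{Z}$ and let $g_j$ be the part of $g$ with spatial spectrum in $\mathcal{A}_j$. Let $\mathcal{H}$ be the space of pairs in $L^2(\R^3_x\times\R^3_v)$ with spectrum in $\mathcal{A}_j$, and let $\mathcal{V}=\mathcal{H}\cap L^2(\R^3_x;V)$. The map $Jf=f+\phi[f]\e$ is an isomorphism of both spaces. We equip $\mathcal{H}$ with the equivalent inner product
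\[
(Jf,k)_{L^2}=(f,k)_{L^2}+(\nabla\phi[f],\nabla\phi[k])_{L^2}.
\]
For $\varepsilon>0$ and $n\in\mathbb{N}$, consider
\begin{equation}\label{reg}
\partial_tf+\varepsilon f+1_{\{|v|\leqslant n\}}v\cdot\nabla_xJf+Lf=g_j.
\end{equation}
The third term defines a bounded skew-symmetric operator on $\mathcal{H}$. By $L\e=0$ and Lemma \ref{l1}, the form of $\varepsilon+L$ is bounded and coercive on $\mathcal{V}$. By Lions' theorem \cite[Chapter 3]{LM}, the Cauchy problem for (\ref{reg}) has a unique solution in $C([0,T];\mathcal{H})\cap L^2(0,T;\mathcal{V})$, and the energy identity holds.

The solution operator $U(t)$ of the homogeneous problem satisfies $\|U(T)\|\leqslant e^{-\varepsilon T}$. Let $y$ be the solution of (\ref{reg}) with $y(0)=0$. Then
\[
f_0=\sum_{k=0}^\infty U(T)^ky(T)
\]
converges in $\mathcal{H}$ and satisfies $(1-U(T))f_0=y(T)$. Hence $U(t)f_0+y(t)$ is a $T$-time periodic solution of (\ref{reg}). The energy identity over one period bounds it in $L^2(\T;\mathcal{V})$ independently of $n$. A weak limit as $n\to\infty$ solves $(\varepsilon+\cL)f=g_j$. By Lemma \ref{l5} with $z=\varepsilon+i\tau$, this solution is bounded in $L^2(\Omega;V)$ independently of $\varepsilon$. A further weak limit solves $\cL f_j=g_j$.

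Define $\widehat f=\widehat f_j$ for $\xi\in\mathcal{A}_j$. Then (\ref{m1}) and (\ref{m2}) hold with $z=i\tau$ for all $\tau$ and almost all $\xi$. Let $\widehat m=P_0\widehat f$ on $\{\tau=0,\ |\xi|\leqslant1\}$, let $\widehat m=0$ elsewhere, and put $\widehat h=\widehat f-\widehat m$. Outside this set $\omega\geqslant c$, so $|\widehat h|_V\lesssim|\widehat g|_{V'}$. On this set,
\[
|\widehat h|_V+|\xi||\widehat m|_V\lesssim|\widehat g|_{V'}+|\xi|^{-1}\|P_0\bar g\|_{L^1}.
\]
The function $|\xi|^{-1}$ is square integrable near $0$, and its $L^2(\mathcal{A}_j)$-norm is $C2^{j/2}$. Thus
\[
\|h\|_{H^N(\Omega;V)}+\|m\|_{\dot B^{1/2}_{2,\infty}}\lesssim\|g\|_Z,
\]
and in particular $\widehat m\in L^1$. Finally, (\ref{m2}) gives
\begin{gather*}
\|\nabla\phi\|_{H^N(\Omega)}\lesssim\|g\|_{H^N(\Omega;V')},\\
\|\phi\|_{H^2(\T;L^2)}\lesssim\|g_+-g_-\|_{H^1(\T;\dot H^{-1}(\R^3;V'))}.\qedhere
\end{gather*}
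\end{proof}

We turn to the problem with a frozen field. The following weight is the key to the energy estimate.

\begin{lemm}\label{l7}
There is $\delta_*>0$ with the following property. Let $\|E\|_{\cE}+\|\psi\|_Y\leqslant\delta$ with $0<\delta\leqslant\delta_*$, and let $w$ be admissible. Then there are weights $W_\pm(t,x,v)$, comparable to $w$ and admissible uniformly in $(t,x)$ and $\chi$, such that
\begin{equation}\label{id}
\begin{split}
&2\big(\partial_tk+v\cdot\nabla_xk+\cK_\chi k\big)_\pm W_\pm^2k_\pm\\
&\quad=\big(\partial_t+v\cdot\nabla_x\big)(W_\pm^2k_\pm^2)+\nabla_v\cdot(\chi G_\pm W_\pm^2k_\pm^2)-\Theta_\pm W_\pm^2k_\pm^2
\end{split}
\end{equation}
for $k\in H^1_{\rm loc}(\Omega\times\R^3)$, where
\begin{equation}\label{theta}
-C\jv\leqslant\Theta_\pm\leqslant C\delta\jv^{-1}.
\end{equation}
Moreover, $|\partial_tW_\pm|+|\nabla_xW_\pm|\lesssim W_\pm$.
\end{lemm}
\begin{proof}
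With an absolute constant $C_\nu$ to be fixed, put
\begin{gather*}
\nu=C_\nu\big(E^*+\delta^{-1}((\partial_t\psi)^*)^2\big),\qquad M(x)=\int_{\R^3}\frac{x-y}{\langle x-y\rangle}\nu(y)\,dy,\\
q=\frac{M(x)\cdot v}{\jv},\qquad W_\pm^2=w^2\exp(\pm\chi\psi-q).
\end{gather*}
By Lemma \ref{l3} (3), $\|\nu\|_{L^1}\leqslant CC_\nu\delta\leqslant1$ if $\delta_*$ is small. Hence $|q|+|\nabla_xq|\lesssim1$ and $|\nabla_vq|\lesssim\jv^{-1}$. This gives the stated bounds for $W_\pm$.

The Jacobian matrix of $x/\langle x\rangle$ is symmetric and bounded below by $\langle x\rangle^{-3}I$. Also $E^*(y)\geqslant|E(t,x)|$ for $|y-x|\leqslant1$, and likewise for $\partial_t\psi$. Therefore $v\cdot\nabla_xq\geqslant0$, and for a suitable $C_\nu$,
\begin{equation}\label{mor}
v\cdot\nabla_xq\geqslant\frac{|v|^2}{\jv}\int_{|y-x|\leqslant1}\frac{\nu(y)}{\langle x-y\rangle^3}\,dy\geqslant\jv\big(|E|+\delta^{-1}|\partial_t\psi|^2\big)
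\end{equation}
whenever $|v|\geqslant1$.

Since $(\cK_\chi k)_\pm=\chi G_\pm\cdot\nabla_vk_\pm+(G_\pm\cdot\nabla\chi-\frac12\chi G_\pm\cdot v)k_\pm$, the identity (\ref{id}) holds with
\[
\Theta_\pm=(\partial_t+v\cdot\nabla_x+\chi G_\pm\cdot\nabla_v)\log W_\pm^2+\chi G_\pm\cdot v-G_\pm\cdot\nabla\chi.
\]
The two terms containing $v\cdot\nabla_x\psi$ cancel, and $|G_\pm|\lesssim\delta$. Thus
\[
\Theta_\pm=\chi(E_\pm\cdot v\pm\partial_t\psi)-v\cdot\nabla_xq+O(\delta\jv^{-1}).
\]
The lower bound in (\ref{theta}) follows, and so does the upper bound for $|v|\leqslant1$. For $|v|\geqslant1$ we combine (\ref{mor}) with
\[
|\partial_t\psi|\leqslant\delta\jv^{-1}+\delta^{-1}\jv|\partial_t\psi|^2.\qedhere
\]
\end{proof}

\begin{lemm}\label{l8}
Let $0\leqslant l\leqslant\ell$, and let $\|E\|_{\cE}+\|\psi\|_Y$ be sufficiently small. Suppose that $k\in L^2(\Omega;V)$ and $\jv^lg\in L^2(\Omega;V')$ satisfy
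\[
\partial_tk+v\cdot\nabla_xk+Lk+\cK_\chi k=g.
\]
Then, uniformly in $\chi$,
\[
\|\jv^lk\|_{L^2(\Omega;V)}\lesssim\|\jv^lg\|_{L^2(\Omega;V')}+\|k\|_{L^2(\Omega;V)}.
\]
\end{lemm}
\begin{proof}
For $R\geqslant1$, let $w=\jv^l\langle v/R\rangle^{-l-2}$. This weight is admissible uniformly in $R$, and $w\leqslant C_R\jv^{-2}$. Let $W$ be given by Lemma \ref{l7}.

We test the equation with $W^2k$. To justify this, note that $w(g-Lk-\cK_\chi k)\in L^2(\Omega;V')$ by Lemma \ref{l2}, and that $\jv W^2|k|^2$ is integrable. Mollification in $(t,x)$ commutes with $\partial_t+v\cdot\nabla_x$. So we may integrate by parts in $(t,x)$ for the mollified function and pass to the limit. The integration by parts in $v$ is allowed because $W^2|k||\nabla_vk|$ is integrable.

The time derivative contributes nothing, by periodicity. Thus (\ref{id}) gives
\[
\int_\Omega\langle Lk,W^2k\rangle=\int_\Omega\langle g,W^2k\rangle+\frac12\sum_\pm\int_{\Omega\times\R^3}\Theta_\pm W_\pm^2k_\pm^2.
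\]
By (\ref{c4}) and (\ref{theta}), we obtain
\begin{align*}
c\|Wk\|_{L^2(\Omega;V)}^2\leqslant{}&C\|k\|_{L^2(\Omega;V)}^2+C\delta\|Wk\|_{L^2(\Omega;V)}^2\\
&+C\|\jv^lg\|_{L^2(\Omega;V')}\|Wk\|_{L^2(\Omega;V)}.
\end{align*}
For small $\delta$ we absorb the terms containing $Wk$. We then let $R\to\infty$, using (\ref{equiv}).
\end{proof}

\begin{lemm}\label{l9}
Let $\ell\geqslant2N+2$. There are $\delta_0,C_0>0$ such that, if $\|E\|_{\cE}+\|\psi\|_Y\leqslant\delta_0$, then for each $g\in Z_\ell$ the equation
\[
\cL f+\cK[E,\psi]f=g
\]
has a unique solution $f\in X_\ell$, and $\|f\|_{X_\ell}\leqslant C_0\|g\|_{Z_\ell}$.
\end{lemm}
\begin{proof}
We first prove the estimate for any solution $f=m+h\in X_\ell$ of $\cL f+\cK_\chi f=g$, uniformly in $\chi$. Lemma \ref{l6} and (\ref{n2}) give
\begin{equation}\label{a1}
\|f\|_X\lesssim\|g\|_Z+\|\cK_\chi f\|_Z\lesssim\|g\|_{Z_\ell}+\delta_0\|f\|_{X_\ell}.
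\end{equation}
The function $h$ satisfies
\[
\partial_th+v\cdot\nabla_xh+Lh+\cK_\chi h=\tilde g:=g-v\cdot\nabla_x(m+\phi[f]\e)-\cK_\chi m.
\]
By Lemma \ref{l3} (1) and (\ref{n2}), $\|\tilde g\|_{\ell,*}\lesssim\|g\|_{\ell,*}+\|f\|_X$. We apply Lemma \ref{l8} to $\partial^\alpha h$ with $l=\ell-2|\alpha|$, and we use (\ref{n3}) for the commutator. This gives
\begin{equation}\label{a2}
\|h\|_\ell\lesssim\|g\|_{\ell,*}+\|f\|_X+\delta_0\|h\|_\ell.
\end{equation}
For small $\delta_0$, (\ref{a1}) and (\ref{a2}) yield $\|f\|_{X_\ell}\leqslant C_0\|g\|_{Z_\ell}$. In particular, the solution is unique.

Next we prove existence. If $E=0$ and $\psi=0$, Lemma \ref{l6} gives a solution in $X$. There is no commutator in this case, so Lemma \ref{l8} shows that this solution belongs to $X_\ell$.

Now fix $\chi=\chi_n$ and consider $\cL+s\cK_\chi$ for $0\leqslant s\leqslant1$. The above estimate holds uniformly in $s$, because $s\cK_\chi$ corresponds to $(sE,s\psi)$. Suppose that for some $s$ there is a solution operator $\mathcal{T}_s:Z_\ell\to X_\ell$. Then $f\mapsto\mathcal{T}_s(g-\eta\cK_\chi f)$ is a contraction on $X_\ell$ whenever $\eta C_0\|\cK_\chi\|_{X_\ell\to Z_\ell}<1$. Its fixed point solves the problem for $s+\eta$. We reach $s=1$ in finitely many steps.

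The resulting solutions $f_n=m_n+h_n$ are bounded in $X_\ell$ independently of $n$. Along a subsequence, $h_n$ and $\phi[f_n]$ converge weakly in their Hilbert spaces, and $m_n$ converges weakly in $\dot H^1$. The limit belongs to $X_\ell$ by lower semicontinuity of the norms. It solves the equation with $\chi=1$, since $\chi_n=1$ on any fixed ball for large $n$.
\end{proof}

\section{Proof of Main Results}\label{s3}
Let $T$, $N$ and $\ell$ be as in Theorem \ref{t1}. We choose $\delta_0$ and $C_0$ so that Lemma \ref{l9} holds for both $\ell$ and $\ell-2$. Starting from $f^{(0)}=0$, we define $f^{(n+1)}\in X_\ell$ as the $T$-time periodic solution of
\begin{equation}\label{it}
\cL f^{(n+1)}+\cK[E,\phi[f^{(n)}]]f^{(n+1)}=\Gamma(f^{(n)},f^{(n)})+S[E].
\end{equation}
We put
\[
A_n=\|f^{(n)}\|_{X_\ell},\qquad B_n=\|f^{(n+1)}-f^{(n)}\|_{X_{\ell-2}}.
\]
We first show that the sequence is well defined and bounded in the strong norm.

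\begin{lemm}\label{l10}
There are $\delta_1,C_1>0$ such that, if $\|E\|_{\cE}\leqslant\delta_1$, then every $f^{(n)}$ is defined and
\[
A_n\leqslant2C_1\|E\|_{\cE},\qquad\|E\|_{\cE}+A_n\leqslant\delta_0.
\]
\end{lemm}
\begin{proof}
Suppose that $\|E\|_{\cE}+A_n\leqslant\delta_0$. Since $\|\phi[f^{(n)}]\|_Y\leqslant A_n$, Lemma \ref{l9} and (\ref{n1}) show that $f^{(n+1)}$ exists and that
\[
A_{n+1}\leqslant C_1\big(\|E\|_{\cE}+A_n^2\big).
\]
The claim follows by induction with $\delta_1=\min\{(4C_1^2)^{-1},\delta_0/(1+2C_1)\}$.
\end{proof}

The following estimate in the weaker norm gives both convergence and uniqueness.

\begin{lemm}\label{l11}
Let $f,\tilde f,k,\tilde k\in X_\ell$ satisfy $\|E\|_{\cE}+\|k\|_{X_\ell}\leqslant\delta_0$ and
\begin{align*}
\cL f+\cK[E,\phi[k]]f&=\Gamma(k,k)+S[E],\\
\cL\tilde f+\cK[E,\phi[\tilde k]]\tilde f&=\Gamma(\tilde k,\tilde k)+S[E].
\end{align*}
Then, with a constant $C_2=C_2(T,N,\ell)$,
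\[
\|f-\tilde f\|_{X_{\ell-2}}\leqslant C_2\big(\|k\|_{X_\ell}+\|\tilde k\|_{X_\ell}+\|\tilde f\|_{X_\ell}\big)\|k-\tilde k\|_{X_{\ell-2}}.
\]
\end{lemm}
\begin{proof}
The difference satisfies
\begin{align*}
\big(\cL+\cK[E,\phi[k]]\big)(f-\tilde f)={}&\tfrac12\Gamma(k+\tilde k,k-\tilde k)+\tfrac12\Gamma(k-\tilde k,k+\tilde k)\\
&-\cK[0,\phi[k-\tilde k]]\tilde f.
\end{align*}
We estimate the right side in $Z_{\ell-2}$. For the first two terms we use (\ref{n1}) with $\ell-2$ in place of $\ell$. For the last term we use (\ref{n2}), where the two lost moments are supplied by $\|\tilde f\|_{X_\ell}$. Lemma \ref{l9} with $\ell-2$ completes the proof.
\end{proof}

The weight of Lemma \ref{l7} also determines the sign of the solution.

\begin{lemm}\label{l12}
There is $\delta_2>0$ such that every solution $f\in X_\ell$ of (\ref{P}) with $\|E\|_{\cE}+\|f\|_{X_\ell}\leqslant\delta_2$ satisfies $\mu+\sm f_\pm\geqslant0$.
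\end{lemm}
\begin{proof}
Fix one of the two signs, and put $u=\sm+f_\pm$ and $G=E_\pm\mp\nabla_x\phi[f]$. Then
\begin{equation}\label{u}
\partial_tu+v\cdot\nabla_xu+G\cdot D^-u+L_1u=B(f_++f_-,u).
\end{equation}
Let $k=\min\{u,0\}\in H^1_{\rm loc}(\Omega\times\R^3)$ and $\Sigma=\Sigma(t,x)=\{v\,;\,u(t,x,v)<0\}$. On $\Sigma$ we have
\[
\mu\leqslant f_\pm^2,\qquad|k|\leqslant|f_\pm|,\qquad|\nabla_vk|_v\lesssim|\nabla_vf_\pm|_v+\jv^{-1/2}|f_\pm|.
\]
Write $f=m+h$. Since $m(x)\in\cN_0$, (\ref{sig}) gives
\[
|\nabla_vm|_v^2+\jv^{-1}|m|^2\lesssim|m(x)|_V^2\jv^3\mu.
\]
Consequently,
\[
|\jv^{-2}k|_V^2\lesssim|h|_V^2+|m|_V^2\int_\Sigma\jv^{-1}\mu\,dv\lesssim|h|_V^2+|m|_V^2|f|_V^2.
\]
As $m\in L^4\cap L^\infty$, this shows that $\jv^{-2}k\in L^2(\Omega;V)$.

Let $W=W_\pm$ be given by Lemma \ref{l7} for $w=\jv^{-3}$, $\chi=1$, $\psi=\phi[f]$ and $\delta=\delta_2$. We test (\ref{u}) with $W^2k$. A cutoff in $x$ justifies this, because $\jv W^2k^2$ is integrable. The test function and its derivatives vanish almost everywhere outside $\Sigma$. By (\ref{B}), we may therefore replace $u$ by $k$ in all the terms. From (\ref{id}), (\ref{theta}), (\ref{c1}), (\ref{c3}) and $\sup_\Omega|f|_V\lesssim\delta_2$, we obtain
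\[
\int_\Omega|Wk|_V^2\lesssim\delta_2\int_\Omega|Wk|_V^2+\int_\Omega\|k\|_{L^2(|v|\leqslant R_0)}^2.
\]
For each $(t,x)$, the measure of $\Sigma\cap\{|v|\leqslant R_0\}$ is at most
\[
\int_{|v|\leqslant R_0}\mu^{-1}f_\pm^2\,dv\lesssim\delta_2^2.
\]
The H\"older inequality and the embedding $H^1\subset L^6$ on the ball then give
\[
\|k\|_{L^2(|v|\leqslant R_0)}^2\lesssim\delta_2^{4/3}|Wk|_V^2.
\]
Hence $k=0$ if $\delta_2$ is small.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t1}]
Put
\[
K=\min\Big\{\frac{\delta_0}2,\frac{\delta_2}2,\frac1{6C_2}\Big\},\qquad\delta=\min\Big\{\delta_1,K,\frac K{2C_1}\Big\},
\]
and let $\|E\|_{\cE}\leqslant\delta$. Lemma \ref{l10} gives $A_n\leqslant2C_1\|E\|_{\cE}\leqslant K$ for all $n$. Applying Lemma \ref{l11} to two consecutive equations (\ref{it}), we get
\[
B_n\leqslant3C_2KB_{n-1}\leqslant\frac12B_{n-1}.
\]
Hence $f^{(n)}$ converges in $X_{\ell-2}$ to some $f$. By weak lower semicontinuity, $f\in X_\ell$ and $\|f\|_{X_\ell}\leqslant2C_1\|E\|_{\cE}$. Since $\ell-2\geqslant2N+2$, Lemma \ref{l4} shows that the terms with $\cK$ and $\Gamma$ in (\ref{it}) converge in $Z_{\ell-4}$. Therefore $f$ solves (\ref{P}). Thus $F_\pm=\mu+\sm f_\pm$ and $\phi=\phi[f]$ form a $T$-time periodic solution of the first two equations in (\ref{VPL}), and (\ref{class}) holds. Lemma \ref{l12} gives $F_\pm\geqslant0$.

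Write $f=m+h$. Since $\widehat m$ is integrable, $m(x)\to0$ as $|x|\to\infty$. Since $h\in H^3(\Omega;L^2(\R^3_v))$ and $\nabla_x\phi\in H^3(\Omega)$, these functions also tend to zero, uniformly in $t$. This proves (\ref{decay}), and with it the last condition in (\ref{VPL}).

Finally, let $\tilde f$ be another $T$-time periodic solution in the class (\ref{class}). Lemma \ref{l11} with $k=f$ and $\tilde k=\tilde f$ gives
\[
\|f-\tilde f\|_{X_{\ell-2}}\leqslant3C_2K\|f-\tilde f\|_{X_{\ell-2}}\leqslant\frac12\|f-\tilde f\|_{X_{\ell-2}}.
\]
Hence $\tilde f=f$.
\end{proof}

\end{document}
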